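\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}

\title{Doubly nonnegative functions and transitive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $t(G,g)$ be the homomorphism density of a graph $G$ in a function $g$
on $[0,1]^2$. The graph is called good if $t(G,g)\geq(\int g)^{|E(G)|}$
whenever $g$ is nonnegative and positive semidefinite.
Sidorenko proved this inequality, and a version with vertex weights,
for complete graphs, theta graphs, unicyclic and bicyclic graphs,
and graphs on at most $5$ vertices.
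We give a short proof of these results by reducing both versions
to the unweighted one for matrices with a transitive group of symmetries.
\end{abstract}

\section{Introduction}

Let $\mu$ denote Lebesgue measure. A bounded measurable symmetric function
$g\geq 0$ on $[0,1]^2$ is {\it doubly nonnegative} if
$\int u(x)g(x,y)u(y)\,d\mu^2\geq 0$ for all bounded measurable real $u$.
Write $\norm{g}=\int g\,d\mu^2$.
For a simple graph $G$ with $n={\rm v}(G)$ vertices $1,\ldots,n$
and $m={\rm e}(G)$ edges, put
\[
  t(G,g) \;=\; \int_{[0,1]^n}\prod_{ij\in E(G)} g(x_i,x_j)\,d\mu^n .
\]
Following Sidorenko \cite{Sidorenko:2021}, we call $G$ {\it good} if
$t(G,g)\geq\norm{g}^m$ for every doubly nonnegative $g$.
When $m\geq1$, we call it {\it extra-good} if every such $g$ and all
bounded measurable weights $f_1,\ldots,f_n\geq 0$ satisfy
\begin{equation}\label{eq:extra}
  \int_{[0,1]^n}\prod_{ij\in E(G)} g(x_i,x_j)\prod_{i=1}^n f_i(x_i)\,d\mu^n
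  \;\geq\;
  \left(\int_{[0,1]^2} f(x)g(x,y)f(y)\,d\mu^2\right)^{m},
\end{equation}
where $f=(f_1\cdots f_n)^{1/(2m)}$.
An extra-good graph is good. It also has $n\leq 2m$,
since for $g=1$ and $f_i={\bf 1}_{[0,1/2]}$
inequality \eqref{eq:extra} reads $2^{-n}\geq 2^{-2m}$.

Sidorenko conjectured that every graph is good.
His main results are collected in the next statement.
A {\it theta graph} is a union of any number of internally disjoint paths
with the same two ends.

\begin{theorem}[\cite{Sidorenko:2021}]\label{th:main}
The following graphs are good:
\begin{itemize}
\item[\rm(a)] complete graphs, and complete graphs with a matching removed;
\item[\rm(b)] theta graphs;
\item[\rm(c)] connected graphs with ${\rm e}(G)\leq{\rm v}(G)+1$,
  that is, trees, unicyclic and bicyclic graphs;
\item[\rm(d)] graphs on at most $5$ vertices.
\end{itemize}
Those with ${\rm v}(G)\leq 2{\rm e}(G)$, in particular those
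without isolated vertices, are extra-good.
\end{theorem}

The proof in \cite{Sidorenko:2021} obtains (a) from graph norms,
Schatten norms and H\"older's inequality.
For (b) and (c), it carries the weights through separate arguments for
leaves, attached cycles and theta graphs, the last two with cases
according to parity.
For (d), it appeals to known results on bipartite graphs
and to a table of small graphs.

Here we remove the weights once, for all graphs (Section~\ref{sec:transitive}).
What remains of Theorem~\ref{th:main} follows from Jensen's inequality
and the Schur product theorem, in Sections~\ref{sec:join}--\ref{sec:small}.
The argument gives somewhat more.
Every good graph with ${\rm v}(G)\leq2{\rm e}(G)$ is extra-good,
which settles a question raised in \cite{Sidorenko:2021},
and good graphs are closed under joins and under gluing at a vertex.
The reduction is modeled on one of Szegedy \cite{Szegedy:2015},
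and the steps for theta graphs and joins adapt arguments from
\cite{Bradac:2024} and \cite{Lee:2026}.
Section~\ref{sec:earlier} describes these and other sources.

\section{Transitive matrices}\label{sec:transitive}

We regard a matrix $A$ indexed by a finite set $X$ as a function on $X^2$.
The symbol $\E$ denotes the average over independent uniform elements of $X$,
and $t(G,A)$ and $\norm{A}$ are defined with averages in place of integrals.
Equivalently, we view $A$ as a step function on $[0,1]^2$ with equal steps.

We call $A$ {\it transitive} if it is doubly nonnegative, $\norm{A}=1$,
and the permutations $\pi$ with $A(\pi x,\pi y)=A(x,y)$ for all $x,y$
act transitively on $X$. Every row of such a matrix has average $1$.

\begin{theorem}\label{th:reduction}
A graph $G$ is good if and only if $t(G,A)\geq 1$ for every transitive
matrix~$A$. If this holds and ${\rm v}(G)\leq 2{\rm e}(G)$,
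then $G$ is extra-good.
\end{theorem}

\begin{proof}[\bf Proof]
A good graph satisfies the condition by definition.
Edgeless graphs are good, and isolated vertices do not affect $t$.
Hence it is enough to derive \eqref{eq:extra} from the condition
when $n\leq 2m$.

Replace $g$ and the $f_i$ by their averages over the cells of a dyadic grid,
and define $f$ from the new weights.
The matrix of averages of $g$ is doubly nonnegative,
as one sees by testing $g$ on step functions.
As the grid is refined, the averages converge boundedly almost everywhere
to the original functions, so both sides of \eqref{eq:extra} converge.
We may therefore replace $[0,1]$ by a set $Q$ of $q$ points
with the uniform measure.
Write \eqref{eq:extra} as $I\geq J^m$, where we may assume $J>0$.

For $x,y\in Q^N$, put $\tilde g(x,y)=\prod_{k=1}^N g(x_k,y_k)$ and
$\tilde f(x)=\prod_{k=1}^N f(x_k)$, and define $\tilde f_i$ likewise.
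Passing to these functions turns $I$ and $J$ into $I^N$ and $J^N$.
The Kronecker power $\tilde g$ is positive semidefinite, so
$p(u)=\big(\E\,u(x)\tilde g(x,y)u(y)\big)^{1/2}$ is a seminorm,
and $p(\tilde f)^2=J^N$.
Permutations of the $N$ coordinates split $Q^N$ into at most $(N+1)^q$ orbits.
By the triangle inequality, some orbit $S$ has
$p(\tilde f\,{\bf 1}_S)\geq (N+1)^{-q}\,p(\tilde f)$.

All the weights are constant on $S$.
Let $c$ be the value of $\tilde f$ there, so that the values of
$\tilde f_1,\ldots,\tilde f_n$ have product $c^{2m}$.
Let $\sigma=|S|/q^N$, and let $d$ be the average of $\tilde g$ over $S^2$. Then
\[
  c^2\sigma^2 d \;=\; p(\tilde f\,{\bf 1}_S)^2 \;\geq\; (N+1)^{-2q}J^N \;>\;0 .
\]
Since permutations of coordinates preserve $\tilde g$,
the restriction $A$ of $\tilde g/d$ to $S^2$ is a transitive matrix.
In $I^N$, keep only the terms with all $n$ variables in $S$.
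As $\sigma\leq1$ and $n\leq2m$,
\[
  I^N \;\geq\; c^{2m}\sigma^n d^m\,t(G,A)
      \;\geq\; (c^2\sigma^2 d)^m
      \;\geq\; (N+1)^{-2qm}J^{Nm}.
\]
Take $N$th roots and let $N\to\infty$.
\end{proof}

From now on, $A$ is a transitive matrix indexed by $X$.
Put $A_k=A^k/|X|^{k-1}$. The entry $A_k(x,y)$ is the density
of the $k$-edge path with its ends fixed at $x$ and $y$.

\begin{lemma}\label{th:minus_one}
For $k\geq1$ and any $u\colon X\to\mathbb{R}$, we have
$\E\,u(x)A_k(x,y)u(y)\geq(\E u)^2$.
In other words, the matrix $B_k(x,y)=A_k(x,y)-1$ is positive semidefinite.
\end{lemma}

\begin{proof}[\bf Proof]
The matrix $A_k$ is positive semidefinite, and its rows have average $1$.
Thus, with $w=u-\E u$, the difference of the two sides is
$\E\,w(x)A_k(x,y)w(y)\geq0$.
\end{proof}

\section{Joins of good graphs are good}\label{sec:join}

The {\it join} of disjoint graphs $G$ and $H$ is their union
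together with all edges between them.

\begin{theorem}\label{th:join}
If $G$ and $H$ are good, then so is their join.
\end{theorem}

Joining edgeless graphs one after another gives Theorem~\ref{th:main}(a)
in the following form.

\begin{corollary}
Complete multipartite graphs are good.
\end{corollary}

\begin{proof}[\bf Proof of Theorem~\ref{th:join}]
Let $a={\rm v}(G)$ and $b={\rm v}(H)$. Every $u\geq0$ on $X$ satisfies
\begin{equation}\label{eq:delete}
  \E\prod_{ij\in E(G)}A(x_i,x_j)\prod_{i=1}^a u(x_i)
  \;\geq\; \E\prod_{i=1}^a u(x_i) .
\end{equation}
Indeed, by homogeneity we may take $\E u=1$.
The left side is then $t(G,g)$, where $g$ is the doubly nonnegative
step function with values $A(x,y)$ and steps of lengths $u(x)/|X|$.
Lemma~\ref{th:minus_one} gives $\norm{g}\geq1$, so $t(G,g)\geq1$.

In the density of the join, fix the variables $y_1,\ldots,y_b$ of $H$
and apply \eqref{eq:delete} to $u(x)=\prod_j A(x,y_j)$.
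This shows that deleting the edges of $G$ does not increase the density.
For the same reason we may then delete the edges of $H$.
We are left with $K_{a,b}$, and Jensen's inequality gives
\[
  t(K_{a,b},A)
  \;=\; \E_{y_1,\ldots,y_b}\Big(\E_x\prod_{j=1}^b A(x,y_j)\Big)^a
  \;\geq\; \Big(\E_x\prod_{j=1}^b \E_{y_j}A(x,y_j)\Big)^a \;=\; 1 .
\]
By Theorem~\ref{th:reduction}, the join is good.
\end{proof}

\section{Theta graphs and bicyclic graphs}\label{sec:theta}

\begin{theorem}\label{th:theta}
Theta graphs are good.
\end{theorem}

\begin{proof}[\bf Proof]
If the paths of $G$ have lengths $k_1,\ldots,k_r$, then
\[
  t(G,A) \;=\; \E\prod_{i=1}^r\big(1+B_{k_i}(x,y)\big)
  \;=\; 1+\sum_{\emptyset\neq R\subseteq\{1,\ldots,r\}}
        \E\prod_{i\in R}B_{k_i}(x,y) .
\]
By the Schur product theorem, an entrywise product of positive semidefinite
matrices is positive semidefinite, and so has a nonnegative average.
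Hence $t(G,A)\geq1$, and Theorem~\ref{th:reduction} applies.
\end{proof}

\begin{theorem}\label{th:glue}
If good graphs $G_1$ and $G_2$ share at most one vertex,
then $G_1\cup G_2$ is good.
\end{theorem}

\begin{proof}[\bf Proof]
By transitivity, the average defining $t(G_i,A)$ does not change
when one variable is fixed at an arbitrary point.
Fixing the variable of the common vertex, if there is one, we get
$t(G_1\cup G_2,A)=t(G_1,A)\,t(G_2,A)\geq1$.
Apply Theorem~\ref{th:reduction}.
\end{proof}

\begin{corollary}\label{th:bicyclic}
A connected graph $G$ with ${\rm e}(G)\leq{\rm v}(G)+1$ is good.
\end{corollary}

\begin{proof}[\bf Proof]
The cycle space of $G$ has dimension at most $2$.
Thus an ear decomposition of any $2$-connected block
consists of a cycle and at most one ear, and the block is a theta graph.
Any other block is $K_1$ or $K_2$, which are trivially good.
Assemble the blocks using Theorem~\ref{th:glue}.
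\end{proof}

\section{Graphs with few vertices}\label{sec:small}

\begin{theorem}\label{th:small}
Every graph $G$ on $n\leq5$ vertices is good.
\end{theorem}

\begin{proof}[\bf Proof]
We use induction on $n$.
If $G$ or its complement is disconnected, then $G$ is a disjoint union
or a join of smaller graphs, and Theorem~\ref{th:glue} or~\ref{th:join} applies.
Otherwise the complement has at least $n-1$ edges, so
${\rm e}(G)\leq\binom n2-(n-1)\leq n+1$,
and Corollary~\ref{th:bicyclic} applies.
\end{proof}

All four parts of Theorem~\ref{th:main} are now proved,
and its last assertion follows from Theorem~\ref{th:reduction}.

\begin{remark}
It is also stated in \cite{Sidorenko:2021} that a graph stays extra-good
when it is joined to one or two independent vertices,
or when a leaf, a cycle or a multitree is attached to it.
These operations preserve the condition ${\rm v}\leq2{\rm e}$,
so they are covered by Theorems~\ref{th:reduction}, \ref{th:join}
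and~\ref{th:glue}, once we check that multitrees are good.
A multitree $M$ consists of $r$ copies of a tree identified along
a nonempty set $U$ of its vertices.
Let $w$ be the product of the factors $A(x_i,x_j)$ over the edges inside $U$.
Let $\varphi$ be the product over the other edges of the tree,
averaged over the variables outside $U$.
Forests have density $1$ in $A$, so $\E w=\E w\varphi=1$,
and Jensen's inequality gives $t(M,A)=\E w\varphi^r\geq1$.
\end{remark}

Sidorenko \cite{Sidorenko:2021} reports that exactly one graph on $6$ vertices
resisted his methods. Theorem~\ref{th:reduction} lets us handle it as well.
The proof, on which nothing above depends, is in the appendix.

\begin{theorem}\label{th:six}
The complement of the path with $5$ edges is extra-good.
\end{theorem}

\section{Tensor powers and locally dense graphs}\label{sec:earlier}

Tensor powers were already used to remove constant factors from
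inequalities of this kind in \cite{Sidorenko:1993}.
In 2015, Szegedy \cite{Szegedy:2015} showed that Sidorenko's inequality
for a bipartite graph need only be tested on hosts
that are vertex- and edge-transitive.
Orbits of coordinate permutations are the type classes of information theory.
Li, Lin, Liu and Zhang \cite{LLLZ:2026} recently used them to find
regular subgraphs in tensor powers.

The closest work on doubly nonnegative functions is by Zhao \cite{Zhao:2026}.
He restricts their tensor powers to typical sets,
using the unweighted form of our final estimate for $I^N$,
and deduces entropy and spectral bounds for graphs already known to be good.
Theorem~\ref{th:reduction} restricts to a single orbit instead,
which makes the matrix transitive and the weights constant.
We have not found this statement in the literature.

The remaining steps have counterparts in work on the
Kohayakawa--Nagle--R\"odl--Schacht (KNRS) conjecture
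about locally dense graphs.
Brada\v{c}, Sudakov and Wigderson \cite{Bradac:2024} proved its regular version
for theta graphs by means of positive semidefiniteness and entrywise products,
and the proof of Theorem~\ref{th:theta} follows their idea.
Inequality \eqref{eq:delete} is an analogue of their extension
of a lemma of Reiher \cite{Reiher:2014}.
Lemma~\ref{th:minus_one} is standard; see \cite[Section~5]{Zhao:2026}.
Hyunwoo Lee \cite{Lee:2026} proved that the KNRS property is preserved by joins,
treating one side at a time as we do in Theorem~\ref{th:join}.
Ruonan Li \cite{Li:2026} proved, by a different method, that a weighted
KNRS property is preserved by gluing at a vertex.

\appendix

\section{Proof of Theorem~\ref{th:six}}

\begin{proof}[\bf Proof]
The graph $G$ has edges $13,14,15,16,24,25,26,35,36,46$.
We show that $t(G,A)\geq1/864$ for every transitive $A$.
Kronecker powers of $A$ are transitive, so this gives $t(G,A)^N\geq1/864$
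for all $N$. Hence $t(G,A)\geq1$, and Theorem~\ref{th:reduction} applies.

Let $\nu$ be a probability vector on $X$, and let $\beta,\varepsilon>0$.
Suppose that a nonnegative matrix $C$ satisfies
$w^{\mathsf T}Cw\geq\beta\,(\sum_x w(x))^2$ whenever $0\leq w\leq\nu$. Then
\begin{equation}\label{eq:low}
  \nu\{x:\ (C\nu)(x)<\varepsilon\beta\}\;\leq\;\varepsilon ,
\end{equation}
because for this set $L$ and $w=\nu{\bf 1}_L$ we have
$\beta\nu(L)^2\leq w^{\mathsf T}C\nu\leq\varepsilon\beta\nu(L)$.
By Lemma~\ref{th:minus_one}, we may always take $C=A$ and $\beta=1$.

Fix $x_1$, and put $S=\{x: A_2(x_1,x)\geq1/2\}$.
Applying \eqref{eq:low} to $C=A$ and $\nu(x)=A(x_1,x)/|X|$ gives
$\E_x A(x_1,x){\bf 1}_S(x)\geq1/2$.
The three edges at vertex $3$ contribute the factor $D(x_5,x_6)$,
where $D(x,y)=\E_z A(x_1,z)A(x,z)A(y,z)$.
If $w\geq0$ is supported on $S$, then by Jensen's inequality
\[
  w^{\mathsf T}Dw
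  \;=\; \E_z A(x_1,z)\Big(\sum_x A(z,x)w(x)\Big)^2
  \;\geq\; \Big(\sum_x A_2(x_1,x)w(x)\Big)^2
  \;\geq\; \frac14\Big(\sum_x w(x)\Big)^2 .
\]

Now fix $x_2$ too, and put $u(x)=A(x_1,x)A(x_2,x){\bf 1}_S(x)$.
If $u\neq0$, let $\nu$ be the probability vector proportional to $u$.
By \eqref{eq:low} with $\varepsilon=1/3$, both $A\nu\geq1/3$ and $D\nu\geq1/12$
hold on a set of $\nu$-measure at least $1/3$.
Restricting $x_4,x_5,x_6$ to $S$, we see that the density of $G$
with $x_1,x_2$ fixed is at least
\[
  (\E_x u)^3\sum_{y}\nu(y)\,(A\nu)(y)\,(D\nu)(y)
  \;\geq\; \frac{(\E_x u)^3}{108} .
\]
The resulting bound is trivial when $u=0$.
Finally, $\E_{x_2}\E_x u=\E_x A(x_1,x){\bf 1}_S(x)\geq1/2$ for every $x_1$,
so Jensen's inequality yields $t(G,A)\geq 1/(8\cdot108)=1/864$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bradac:2024}
D. Brada\v{c}, B. Sudakov, and Y. Wigderson.
\newblock Counting subgraphs in locally dense graphs.
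\newblock arXiv:2406.12418, 2024.

\bibitem{Lee:2026}
H. Lee.
\newblock Counting cographs in locally dense graphs.
\newblock arXiv:2610.13820, 2026.

\bibitem{Li:2026}
R. Li.
\newblock Some advances on the Kohayakawa--Nagle--R\"odl--Schacht conjecture.
\newblock arXiv:2612.09732, 2026.

\bibitem{LLLZ:2026}
Y. Li, W. Lin, H. Liu, and S. Zhang.
\newblock Spectral Sidorenko inequalities and edge-spectral supersaturation.
\newblock arXiv:2605.26614, 2026.

\bibitem{Reiher:2014}
C. Reiher.
\newblock Counting odd cycles in locally dense graphs.
\newblock \emph{J. Combin. Theory Ser. B}, 105:1--5, 2014.

\bibitem{Sidorenko:1993}
A. Sidorenko.
\newblock A correlation inequality for bipartite graphs.
\newblock \emph{Graphs and Combinatorics}, 9(2):201--204, 1993.

\bibitem{Sidorenko:2021}
A. Sidorenko.
\newblock Inequalities for doubly nonnegative functions.
\newblock \emph{Electron. J. Combin.}, 28(1), 2021.

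\bibitem{Szegedy:2015}
B. Szegedy.
\newblock Sparse graph limits, entropy maximization and transitive graphs.
\newblock arXiv:1504.00858, 2015.

\bibitem{Zhao:2026}
Y. Zhao.
\newblock Tensor amplification and spectral transfer for Sidorenko-type inequalities.
\newblock arXiv:2607.02260, 2026.

\end{thebibliography}
\end{document}
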